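\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}

\title{The logarithm in the power of many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,r,s)$ be the number of vertices that one can always connect with $s$ colours in an $r$-edge colouring of $K_n$. The problem of estimating it goes back to Gerencs\'er and Gy\'arf\'as for $s=1$ and to Bollob\'as in general. Alon, Buci\'c, Christoph and Krivelevich determined $f(n,r,s)$ for large $n$ up to a factor of $\log r$, and conjectured that essentially all of this factor is needed when $s\le\sqrt r/\log r$. We show that
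\[
f(n,r,s)=\Theta\left(\min\left\{\frac{s^2\log r}{r},\ \frac{s}{\sqrt r},\ 1\right\}\right)\cdot n
\]
whenever $s\ge(1+\eps)\log\log r$ and $n$ is large. Together with a bound for smaller $s$, this proves their conjecture wherever it is compatible with the known exponential upper bound. The same results hold for $k$-connected subgraphs.
\end{abstract}

\section{Introduction}

How much of an edge-coloured complete graph can be held together by a few of its colours? For a single colour this was asked by Gerencs\'er and Gy\'arf\'as \cite{GG} in 1967. By results of Gy\'arf\'as \cite{Gy} and F\"uredi \cite{Fu}, every colouring of $K_n$ with $r\ge2$ colours has a monochromatic component on at least $n/(r-1)$ vertices, and affine planes show that this is sharp for infinitely many $r$.

Bollob\'as (see \cite{LMP}) proposed to allow several colours and to ask for higher connectivity. Write {\boldmath$f(n,r,s,k)$} for the largest $m$ such that every $r$-edge colouring of $K_n$ has a $k$-connected subgraph with at least $m$ vertices and at most $s$ colours, and write {\boldmath$f(n,r,s)$} in the case of ordinary connectivity. The first general estimates are due to Liu, Morris and Prince \cite{LMP}. For large $n$ they proved that $f(n,r,s)=\Omega(s^2/r)\cdot n$ when $s\le\sqrt r$, and they gave two constructions showing that
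\begin{equation}\label{eq:LMP}
f(n,r,s)\le 2^s\ceil{\frac{2n}{r+1}}\qquad\text{and}\qquad f(n,r,s)\le(s+1)\ceil{\frac{n}{\lfloor\sqrt{2r}\rfloor}}.
\end{equation}

Alon, Buci\'c, Christoph and Krivelevich \cite{ABCK} showed that the first of these bounds has the right order for $s\le(1-o_r(1))\log\log r$. They also found a third construction, a blow-up of a random colouring, which gives \cite[Proposition 3.7]{ABCK}
\begin{equation}\label{eq:ABCK}
f(n,r,s)\le\frac{8s(s+1)\log r}{r}\cdot n\qquad\text{for }2\le s\le r\text{ and }n\ge r/s.
\end{equation}
This located $f(n,r,s)$ to within a factor of $O(\log r)$. They singled out this factor as the main remaining gap, and conjectured \cite[Conjecture 4.2]{ABCK} that
\begin{equation}\label{eq:conj}
f(n,r,s)=\frac{s^2(\log r)^{1-o_r(1)}}{r}\cdot n\qquad\text{for }s\le\frac{\sqrt r}{\log r}\text{ and large }n.
\end{equation}
Later work has addressed the other end of the range. Buci\'c, Jain and Sivashankar \cite{BJS} studied a question from \cite{ABCK} on intersecting hypergraphs, and Manas \cite{Ma} found the order of the least $s$ for which $f(n,r,s)=n$. We know of no subsequent progress on \eqref{eq:conj}.

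Our main result closes the logarithmic gap. Once $s$ is a little larger than $\log\log r$, no colouring beats the better of \eqref{eq:ABCK} and the second bound in \eqref{eq:LMP} by more than a constant factor.

\begin{thm}\label{thm:main}
Let $\eps>0$, $r\ge4$ and $(1+\eps)\log\log r\le s\le r$. If $n$ is large enough in terms of $r$, then
\[
f(n,r,s)=\Theta\left(\min\left\{\frac{s^2\log r}{r},\ \frac{s}{\sqrt r},\ 1\right\}\right)\cdot n,
\]
where the implied constants depend only on $\eps$.
\end{thm}

This is more precise than \eqref{eq:conj}, as there is no error term in the exponent. It also covers the range $\sqrt r/\log r\le s\le\sqrt r$, for which no answer was conjectured in \cite{ABCK}. For instance, if $c>0$ is small and $r$ is large, then $c\sqrt r$ colours connect a proportion $\Theta(c)$ of the vertices, whereas the earlier lower bound was of order $c^2$.

Our second result deals with smaller $s$.

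\begin{thm}\label{thm:small}
Let $r$ be large enough. For all positive integers $n,s$ and $t\le r^{0.1}$ we have
\[
f(n,r,s)\ge\frac{\min\{2^s,\log r\}}{200r}\cdot n\qquad\text{and}\qquad f\big(n,r,\floor{\log\log r}+3t\big)\ge\frac{t^2\log r}{200r}\cdot n.
\]
\end{thm}

The first inequality extends the exponential regime of \cite{ABCK} up to $s=\log\log r+O(1)$. The two theorems together prove \eqref{eq:conj} for all $s\ge(1-o_r(1))\log\log r$. Some such restriction is needed, since the first bound in \eqref{eq:LMP} rules out \eqref{eq:conj} when $s\le(1-\eps)\log\log r$. We do not find the order of $f(n,r,s)$ when $1\ll s-\log\log r\ll\log\log r$. In this short window the upper and lower bounds differ by a factor of $O((\log\log r)^2)$.

\subsection{Organisation and notation}

Section~\ref{sec:tools} contains our general tools. After some reductions, which include the passage to $k$-connectivity (Proposition~\ref{prop:k}), we prove the key Lemma~\ref{lem:galaxy} about stars with few centres. In Section~\ref{sec:f} we prove Theorem~\ref{thm:small} and then Theorem~\ref{thm:main}. Section~\ref{sec:conc} has a summary and some open problems.

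\textbf{Notation.} We write $\log$ for the binary logarithm and $\ln$ for the natural one. For a set $R$ of colours, an \emph{$R$-component} is a component of the spanning subgraph of $K_n$ formed by the edges with colours in $R$. A single vertex counts as connected. We put
\[
\varphi(r,s)=\inf_{n\ge1}\frac{f(n,r,s)}{n}.
\]
This function is non-decreasing in $s$, and a largest monochromatic star shows that $\varphi(r,s)\ge1/r$.

\section{General tools}\label{sec:tools}

\subsection{Reductions}

Any set $S$ of vertices is spanned by a tree with $|S|-1$ edges, which gives the following.

\begin{obs}\label{obs:join}
The $R$-components meeting a non-empty set $S$ all lie in one connected subgraph with at most $|R|+|S|-1$ colours.
\end{obs}

Similarly, we may take a largest connected subgraph with $a$ colours, take one with $b$ colours among the remaining vertices, and join the two by an edge. Hence
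\begin{equation}\label{eq:add}
1-\varphi(r,a+b+1)\le(1-\varphi(r,a))(1-\varphi(r,b)).
\end{equation}

The next lemma allows us to work with a single, moderate number of vertices.

\begin{lem}\label{lem:sample}
Let $0<\alpha\le1$. If $f(N,r,s)\ge\alpha N>s\log r+\log(6/\alpha)$ for some $N$, then $\varphi(r,s)\ge\alpha/6$.
\end{lem}

\begin{proof}
Suppose that in some colouring of $K_n$ all $R$-components with $|R|\le s$ have fewer than $\alpha n/6$ vertices. Sample vertices $v_1,\dots,v_N$ uniformly and independently. Give the edge $ij$ of $K_N$ the colour of $v_iv_j$, or any colour if $v_i=v_j$. Each $R$-component of $K_N$ is mapped into one $R$-component of $K_n$. So for some $R$ with $1\le|R|\le s$, some $R$-component of $K_n$ receives at least $h=\ceil{\alpha N}$ samples.

For a fixed component with $xn$ vertices this has probability at most $\binom Nh x^h\le(ex/\alpha)^h\le(ex/\alpha)2^{1-h}$. The sum over all $R$ and all components is at most $r^s(2e/\alpha)2^{-h}<1$, a contradiction.
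\end{proof}

Sampling also shows that, for large $n$, the connectivity parameter does not matter. The greedy decomposition in the following proof is that of \cite[Lemma 3.3]{ABCK}. It relies on Mader's theorem \cite[Theorem 1.4.3]{Di}, which says that a graph of average degree $d\ge4k$ has a $(k+1)$-connected subgraph of average degree greater than $d-2k$.

\begin{prop}\label{prop:k}
For fixed $r,s,k$ we have $f(n,r,s,k)/n\to\varphi(r,s)$ as $n\to\infty$.
\end{prop}

\begin{proof}
Blowing up a colouring of $K_N$ gives $f(n,r,s,k)\le f(N,r,s)\ceil{n/N}$ for every $N$, which proves the upper bound.

For the lower bound write $\varphi=\varphi(r,s)$ and fix $\zeta>0$. Choose $N$ large, then $\eps$ small and then $n$ large, and consider an $r$-edge colouring of $K_n$. Separately for each colour, repeatedly remove the vertex set of a largest $k$-connected subgraph of that colour, as long as it has at least $\eps n$ vertices. Call the removed sets, with all the edges of that colour inside them, \emph{blocks}. When a block is removed, each remaining vertex sends fewer than $k$ edges of that colour to it. By Mader's theorem, the graph left at the end has average degree at most $\eps n+2k$. So in total at most $r\eps n^2$ edges lie in no block. Discard each vertex that lies in two blocks sharing fewer than $k$ vertices. There are at most $k(r/\eps)^2$ such vertices.

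For each $R$ with $1\le|R|\le s$, glue two blocks with colours in $R$ whenever they share at least $k$ vertices. The resulting unions, which we call $R$-clusters, are $k$-connected, and an undiscarded vertex is in at most one $R$-cluster. Suppose that all clusters have at most $(\varphi-\zeta)n$ vertices.

Sample $N$ vertices uniformly and independently. With probability at least $2/3$ they are distinct, none is discarded, and every edge between them lies in a block. In this event some cluster receives at least $f(N,r,s)\ge\varphi N$ samples. However, if a cluster has $xn$ undiscarded vertices, then by Chebyshev's inequality these receive at least $\varphi N$ samples with probability at most $x/(\zeta^2N)$. These bounds sum to at most $r^s/(\zeta^2N)<1/3$, a contradiction.
\end{proof}

\subsection{Many stars with few centres}

A \emph{galaxy} on a set $V$ is a set of ordered pairs $(v,y)\in V\times V$ with distinct second coordinates. We call $y$ a \emph{leaf} of the galaxy and $v$ the \emph{centre} of $y$. If galaxies have $t$ centres each, then $m$ of them will usually have about $tm$ centres in total, and each centre costs a colour in Observation~\ref{obs:join}. The following lemma removes the factor $t$ from this cost.

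\begin{lem}\label{lem:galaxy}
Let $m\le n$, $t$ and $\ell$ be positive integers such that $t=1$ or $(2tn/m)^{100t}\le n$. Suppose we are given $mn$ pairwise disjoint galaxies on an $n$-element set $V$, each with at most $t$ centres and exactly $\ell$ leaves. Then there are a subfamily $\mathcal J$ of these galaxies and a set $S\subseteq V$ such that $|\mathcal J|+|S|\le500m$ and
\[
\big|\{y:\ (v,y)\text{ belongs to a galaxy of }\mathcal J\text{ for some }v\in S\}\big|\ge m\ell/64.
\]
\end{lem}

Here disjoint means disjoint as sets of pairs. The starting point is that a random set $S$ of size $m$ contains all the centres of many galaxies. This is the counting idea behind the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} and the degree bound for dispersers of Radhakrishnan and Ta-Shma \cite{RT}. The difficulty is that the galaxies selected in this way may have mostly the same leaves.

To prevent this, we first group correlated centres into \emph{tiles}, and then sample tiles in place of vertices. The grouping is similar in spirit to the extraction of spread subfamilies in \cite{ALWZ,KZ}. We obtain it from the first-order conditions of a maximum likelihood problem. Below, $\omega(\cdot)$ denotes the total weight of the pairs $(i,P)$ that satisfy the condition in the brackets.

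\begin{lem}\label{lem:tiles}
Let $(A_i)_{i\in I}$ be a finite non-empty family of non-empty subsets of an $n$-element set $V$, each of size at most $t$. Let $x>0$. Suppose that $X:=x|I|\le n$ and that each $v\in V$ lies in $A_i$ for at most $1/x$ indices $i$. Then there are weights $\omega(i,P)\ge0$, where $P$ ranges over the partitions of $A_i$, such that $\sum_P\omega(i,P)=x$ for each $i$ and the numbers $a_U=\omega(U\in P)$ have the following properties.
\begin{enumerate}
\item[(a)] $\omega(F\subseteq P)\le\prod_{U\in F}a_U$ for every non-empty family $F$ of non-empty subsets of $V$.
\item[(b)] $\omega\big(a_U<2^{-t-4}(X/n)^{16t}\text{ for some }U\in P\big)\le X/8$.
\end{enumerate}
\end{lem}

\begin{proof}
For now let $a=(a_U)$ be any non-negative vector indexed by the non-empty subsets of $V$. Put
\[
Z(A)=\sum_{P\text{ partition of }A}\ \prod_{U\in P}a_U,\qquad Z(\emptyset)=1,\qquad\Phi(a)=x\sum_{i\in I}\ln Z(A_i)-\sum_Ua_U.
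\]
The function $\exp\Phi$ is continuous, is not identically zero, and tends to zero at infinity. Fix a vector $a$ that maximises it. Then every $Z(A_i)$ is positive, and we define $\omega(i,P)=x\prod_{U\in P}a_U/Z(A_i)$. Differentiating $\Phi$ with respect to $a_U$ gives
\[
T(U):=x\sum_{i:\,U\subseteq A_i}\frac{Z(A_i\setminus U)}{Z(A_i)}\le1,\qquad\text{with equality if }a_U>0.
\]
If the sets in $F$ are pairwise disjoint, then $\omega(F\subseteq P)=T(\bigcup F)\prod_{U\in F}a_U$, and otherwise $\omega(F\subseteq P)=0$. This proves both that $\omega(U\in P)=a_U$ and that (a) holds.

For each $v$ we now have $\sum_{U\ni v}a_U=x|\{i:v\in A_i\}|\le1$. Since $Z(A)=\sum_{U:\,v\in U\subseteq A}a_UZ(A\setminus U)$ for any $v\in A$, induction gives $Z(A)\le1$ for all $A$.

Compare $a$ with the vector equal to $X/n$ on singletons and to zero elsewhere. This shows that $\Phi(a)\ge tX\ln(X/n)-X$. Also $\sum_Ua_U=\sum_{i,P}\omega(i,P)|P|\ge X$. So the non-negative numbers $\ln(1/Z(A_i))$ have average at most $t\ln(n/X)$. By Markov's inequality, $Z(A_i)\ge(X/n)^{16t}$ for all but at most $|I|/16$ indices.

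Let $i$ satisfy this inequality, and let $U\subseteq A_i$ have $a_U<2^{-t-4}(X/n)^{16t}$. The partitions of $A_i$ containing $U$ have weight $xa_UZ(A_i\setminus U)/Z(A_i)\le2^{-t-4}x$. There are at most $2^t$ choices of $U$, so the weight in (b) is at most $X/16+X/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:galaxy}]
Let $A_i$ and $W_i$ be the sets of centres and leaves of the $i$th galaxy. By disjointness, each vertex lies in at most $n$ of the $A_i$ and in at most $n$ of the $W_i$.

If $t=1$, choose $m$ galaxies uniformly and independently, and let $S$ consist of their centres. The number of choices having $y$ as a leaf is binomial with some mean $\mu_y\le1$, so it is positive with probability at least $\mu_y/2$. As $\sum_y\mu_y=m\ell$, we are done.

From now on assume that $(2tn/m)^{100t}\le n$. This gives $t\le n^{0.01}$ and $m\ge n^{0.99}$, so $t^2\le m$. Set
\[
M=8t^5,\qquad\eta=\frac1{tM}=\frac1{8t^6},\qquad x=\frac\eta n,\qquad X=\eta m,
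\]
and apply Lemma~\ref{lem:tiles}. We consider only pairs $\sigma=(i,P)$ of positive weight, and we call $U$ a tile if $a_U>0$. Note that
\[
a_U\le\eta,\qquad\sum_U|U|a_U\le tX,\qquad d(y):=\omega(y\in W_i)\le\eta.
\]
Call a tile $U$ \emph{rare} if $a_U<1/n$. Say that $U$ \emph{predicts} $y$ if $\omega(U\in P,\ y\in W_i)>a_U/t^2$.

\medskip\noindent\textbf{Step 1: discarding predictable leaves.}
Give each triple $(i,P,y)$ with $y\in W_i$ the weight $\omega(i,P)$, so that the total weight is $X\ell$. The \emph{own tile} of such a triple is the tile of $P$ containing the centre of $y$. We discard three kinds of triples.

First, discard those in which $P$ contains a rare tile. We have $2^{-t-4}(X/n)^{16t}\ge(2tn/m)^{-100t}\ge1/n$, so by (b) their weight is at most $X\ell/8$.

Second, discard those in which two tiles of $P$ predict $y$. For fixed $y$,
\[
\sum_{U\text{ predicts }y}a_U\le t^2\sum_U\omega(U\in P,\ y\in W_i)\le t^3d(y).
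\]
By (a), the triples of this kind that involve $y$ have weight at most $(t^3d(y))^2\le t^6\eta\,d(y)=d(y)/8$. Summing over $y$ gives at most $X\ell/8$.

Third, discard those whose own tile is not rare and predicts $y$. At most $ntX$ tiles $U$ are not rare. Each predicts at most $t^2\ell$ vertices $y$, because $\sum_y\omega(U\in P,\ y\in W_i)=\ell a_U$. Given $U$ and $y$, there are at most $t$ choices for the centre $v\in U$ of $y$, and the pair $(v,y)$ determines $i$. So these triples have weight at most $ntX\cdot t^2\ell\cdot t\cdot x=t^4\eta X\ell\le X\ell/8$.

The remaining triples have weight at least $X\ell/2$. In each of them at most one tile of $P$ predicts $y$, and the own tile does not. So with probability at least $1/4$, a uniformly random subset of $P$ contains the own tile and no tile predicting $y$. We can therefore fix, for each $\sigma=(i,P)$, sets $Q_\sigma\subseteq P$ and $W_\sigma\subseteq W_i$ such that
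\begin{equation}\label{eq:kept}
\sum_\sigma\omega(\sigma)|W_\sigma|\ge X\ell/8,
\end{equation}
the centre of every $y\in W_\sigma$ lies in a tile of $Q_\sigma$, and no tile of $Q_\sigma$ predicts any $y\in W_\sigma$.

\medskip\noindent\textbf{Step 2: sampling.}
Sample each tile $U$ independently with probability $p_U=Ma_U\le1$, and let $S$ be the union of the sampled tiles. Write $p(F)=\prod_{U\in F}p_U$. Put
\[
\nu_\sigma=\frac{\omega(\sigma)}{\eta\,p(Q_\sigma)}\quad\text{if every tile of $Q_\sigma$ is sampled,}\qquad\nu_\sigma=0\quad\text{otherwise.}
\]
Given the sampled tiles, let $N_\sigma$ be independent Poisson variables with means $\nu_\sigma$. Let $\mathcal J$ consist of the galaxies $i$ such that $N_{(i,P)}>0$ for some $P$. Put
\[
N=\sum_\sigma N_\sigma,\qquad N_y=\sum_{\sigma:\,y\in W_\sigma}N_\sigma,\qquad Y=|\{y:N_y>0\}|.
\]
Then $|\mathcal J|\le N$ and $Y\le\ell N$, and every $y$ with $N_y>0$ belongs to the set in the statement. It suffices to find an outcome with $N+|S|\le500m$ and $Y\ge m\ell/64$.

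We have
\begin{equation}\label{eq:moments}
\E\nu_\sigma=\frac{\omega(\sigma)}\eta,\qquad\E[\nu_\sigma\nu_\tau]=\frac{\omega(\sigma)\omega(\tau)}{\eta^2\,p(Q_\sigma\cap Q_\tau)}.
\end{equation}
Moreover, (a) shows that for every non-empty family $F$ of tiles
\begin{equation}\label{eq:overlap}
\sum_{\tau:\,F\subseteq Q_\tau}\frac{\omega(\tau)}{p(F)}\le M^{-|F|}.
\end{equation}

Fix $\sigma$ and $y\in W_\sigma$, and split the sum $\sum_{\tau:\,y\in W_\tau}\omega(\tau)/p(Q_\sigma\cap Q_\tau)$ according to $F=Q_\sigma\cap Q_\tau$. The terms with $F=\emptyset$ contribute at most $d(y)\le\eta$. No tile of $Q_\sigma$ predicts $y$, so those with $|F|=1$ contribute at most $t\cdot\frac1{t^2M}=\eta$. By \eqref{eq:overlap}, the others contribute at most $\sum_{j\ge2}(t/M)^j\le2t^2/M^2\le\eta$. So the whole sum is at most $3\eta$.

Let $D_y=\sum_{\sigma:\,y\in W_\sigma}\nu_\sigma$ and $\mu_y=\E D_y=\E N_y$. By \eqref{eq:moments} and the last paragraph, $\E D_y^2\le3\mu_y$, and hence $\E N_y^2=\E[D_y+D_y^2]\le4\mu_y$. The Cauchy--Schwarz inequality gives $\pr(N_y>0)\ge\mu_y/4$. Using \eqref{eq:kept}, we obtain
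\[
\E Y\ge\frac14\sum_y\mu_y\ge\frac{m\ell}{32}.
\]

It remains to control $N+|S|$. By \eqref{eq:moments} and \eqref{eq:overlap},
\[
\E N^2=m+\E\Big(\sum_\sigma\nu_\sigma\Big)^2\le m+\frac X{\eta^2}\Big(X+\sum_{j\ge1}(t/M)^j\Big)\le m+m^2+2t^2m\le4m^2.
\]
The sum of the sizes of the sampled tiles has mean at most $MtX=m$ and variance at most $tm$, so $\E|S|^2\le2m^2$. Thus $\E[N(N+|S|)]\le7m^2$. Since $Y\le\ell N$, the outcomes with $N+|S|>500m$ contribute at most $7m\ell/500<m\ell/64$ to $\E Y$. Some other outcome therefore has $Y\ge m\ell/64$.
\end{proof}

\section{Connecting many vertices with few colours}\label{sec:f}

\subsection{Behaviour for small \texorpdfstring{$s$}{s}}

For Theorem~\ref{thm:small} we refine the contraction argument of \cite[Theorem 3.5]{ABCK}, which finds many large components, contracts them and repeats. We spend a geometrically decreasing number of colours in successive rounds, and we join several components at the end. The following lemma describes one round.

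\begin{lem}\label{lem:round}
Let $1\le t\le r$, and let $R$ consist of $t$ most frequent colours in an $r$-edge colouring of $K_N$.
\begin{enumerate}
\item[(i)] For some power of two $b\ge1$, at least $\frac r{4tb^3}$ of the $R$-components have at least $\frac{btN}{2r}$ vertices.
\item[(ii)] If $N\ge2$, then for some power of two $b\ge2$, at least $\frac{tN^2}{8rb^3}$ of the $R$-components have at least $b$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
The component sizes $n_i$ satisfy $\sum n_i(n_i-1)\ge tN(N-1)/r$. Put $u=tN/(2r)$. Then $\sum n_i^2\ge2uN$, and the sizes below $u$ contribute at most $uN$ to this sum. So for some $b\in\{1,2,4,\dots\}$, the sizes in $[bu,2bu)$ contribute at least $uN/(2b)$. Dividing by $(2bu)^2$ gives (i).

If $N\ge2$, then $\sum_{n_i\ge2}n_i^2\ge uN$. So for some $b\in\{2,4,8,\dots\}$, the sizes in $[b,2b)$ contribute at least $uN/b$. Dividing by $(2b)^2$ gives (ii).
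\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
In round $0$ apply Lemma~\ref{lem:round}(i) to $K_n$ with $t$ colours. This gives a number $b_0$ and a family of disjoint connected sets. In round $i\ge1$ pick one vertex from each current set, and apply Lemma~\ref{lem:round}(ii) to these vertices with $\ceil{t/2^i}$ colours. This gives a number $b_i\ge2$ and a family of components. The new sets are the unions of the old sets along these components.

Write $B_i=b_0b_1\cdots b_i\ge2^i$. After round $i$ we have at least $(r/t)2^{-h_i}$ disjoint sets, where
\[
h_0=2+3\log b_0,\qquad h_i=2h_{i-1}+i+3+3\log b_i.
\]
Each set has at least $B_itn/(2r)$ vertices and is connected in the colours used so far. We have $h_0/B_0\le5/2$. For $i\ge1$, the bounds $B_i\ge2^{i-1}b_i$ and $\log b_i\le b_i/2$ give
\[
\frac{h_i}{B_i}\le\frac{h_{i-1}}{B_{i-1}}+\frac{i+6}{2^i}.
\]
Hence $h_i\le11B_i$ throughout.

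Stop after the first round $\ell$ with $B_\ell\ge(\log r)/100$. After each earlier round $h_i\le0.11\log r$, so at least two sets remain and the next round is possible. Also $\ell\le\floor{\log\log r}$, and we have used at most $2t+\ell$ colours.

If $b_\ell\ge t\log r$, then a single set has at least $t^2n\log r/(2r)$ vertices. Otherwise
\[
h_\ell\le0.22\log r+\ell+3+3\log(t\log r)\le0.6\log r,
\]
so at least $r^{0.3}\ge t$ sets remain. With $t-1$ further colours we join $t$ of them, which have at least $t^2n\log r/(200r)$ vertices in total. This proves the second inequality. For the first, take $t=1$ and use a single set after round $\min\{\ell,s-1\}$.
\end{proof}

\subsection{Behaviour for larger \texorpdfstring{$s$}{s}}

Our goal here is the following bound.

\begin{prop}\label{prop:large}
If $r$ is large enough and $r^{0.05}\le s\le\sqrt r/\log r$, then $\varphi(r,504s)=\Omega\big(\frac{s^2\log r}r\big)$.
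\end{prop}

Until the end of its proof, we fix such $r$ and $s$ and set
\[
L=\frac r{s^2},\qquad n=\ceil{sL^2},\qquad p=\frac sr,\qquad u=pn,\qquad\gamma=10^{-5},
\]
\[
w=\ceil{\gamma u\log L},\qquad t=\max\left\{1,\floor{\frac{\log r}{600\log L}}\right\}.
\]
Note that $(\log r)^2\le L\le r$ and $u\ge L$, so $w\le2\gamma u\log L$. It follows that
\begin{equation}\label{eq:tw}
\frac{\gamma u\log r}{1200}\le tw\le2\gamma u\log r\le\frac{2\gamma n}{\sqrt r}\qquad\text{and}\qquad stw\le\frac{2\gamma n}{\sqrt L}.
\end{equation}

The lower bound of \cite{LMP} amounts to about $u$ vertices per colour. We shall obtain about $tw$, gaining the logarithm as a product of two factors. Lemma~\ref{lem:galaxy} supplies the factor $t$. The next lemma supplies the factor $\log L$, by finding many unusually large components in a random set of colours.

Component growth under a bound on monochromatic degrees appears in a remark in \cite[Section 3.2]{ABCK} and, with random colours, in work of Conlon, Fox, Pham and Yepremyan \cite{CFPY}. What we need is the upper tail of such a process. A component grows at a rate proportional to its size, so, as in a Yule process, this tail decays only exponentially.

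\begin{lem}\label{lem:grow}
Let $G$ be a subgraph of an $r$-edge coloured $K_n$ with at least $n^2/4$ edges, in which every vertex has fewer than $w$ edges of each colour. Then there is a set $R$ of at most $4s$ colours such that the $G$-degrees of the vertices lying in $R$-components of size at least $w$ sum to at least $L^{-0.1}n^2$.
\end{lem}

\begin{proof}
\textbf{Step 1: building cells.}
The \emph{scale} of an edge of $G$ with colour $c$ is the larger of the degrees of its two ends in colour $c$ in $G$. Let $E_0$ be the set of edges of scale at most $u$, and for $j\ge1$ let $E_j$ be the set of edges with scale in $(2^{j-1}u,2^ju]$. For some $b=2^j$ we have $|E_j|\ge n^2/(8b)$. All scales are less than $w$, so $b\le2\log L$. Repeatedly deleting vertices of low degree from $E_j$ leaves a graph $H$ with at least $n^2/(16b)$ edges and minimum degree at least $n/(16b)$. All monochromatic degrees in $H$ are at most $bu$.

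Let $R_0$ contain each colour independently with probability $p$, and put $q=\ceil{bu/32}$. We claim that each vertex $v$ of $H$ lies in an $R_0$-component of size at least $q$ with probability at least $1/(70b^2)$.

Suppose that $b\ge2$. At least $1/(16b^2p)$ colours appear at $v$ in $H$, and each of them alone puts $v$ in a component of $K_n$ with more than $bu/2$ vertices. One of them is chosen with probability at least $1/(32b^2)$. Now suppose that $b=1$. The number of edges of $H$ at $v$ with colours in $R_0$ has mean $\mu\ge u/16$ and variance at most $u\mu\le16\mu^2$. By the Paley--Zygmund inequality, it is at least $\mu/2$ with probability at least $1/68$. This proves the claim.

The events in the claim are increasing in $R_0$, so they are positively correlated by Harris' inequality (see \cite[Chapter 6]{AS}). The expected number of edges of $H$ with both ends in $R_0$-components of size at least $q$ is therefore at least $n^2/(78400b^5)$. By Chernoff's inequality, $\pr(|R_0|>2s)\le e^{-s/3}=o(b^{-5})$. So we may fix $R_0$ with $|R_0|\le2s$ for which there are at least $\delta n^2$ such edges, where $\delta=10^{-5}b^{-5}$.

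Split each $R_0$-component of size at least $q$ into \emph{cells} with sizes in $[q,2q)$, and restrict $H$ to the union of the cells. While there is a cell whose current degrees sum to less than $\delta qn/2$, delete it. There are at most $n/q$ cells, so the resulting graph $H'$ has at least $\delta n^2/2$ edges. From now on we consider only the surviving cells. The $H'$-degrees in each of them sum to at least $\delta qn/2$.

\medskip\noindent\textbf{Step 2: growing from one cell.}
Put $K=\ceil{w/q}$. Let $R_1,\dots,R_K$ be independent sets, each containing every colour independently with probability $p/K$, and let $R=R_0\cup\dots\cup R_K$. We claim that each cell lies in an $R$-component of size at least $w$ with probability at least $L^{-0.06}$. This is trivial if $K=1$, so assume that $K\ge2$.

Let $C$ be a union of $j$ cells, where $1\le j<K$. Then $|C|<2qj<2w$. We have $16w\le\delta n$, since $w/n\le(\log L)/\sqrt r$. So the number of edges of $H'$ leaving $C$ is at least
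\[
j\delta qn/2-|C|^2\ge j\delta qn/4.
\]
Let $J_c$ be the number of cells outside $C$ that are joined to $C$ by an edge of $H'$ of colour $c$. Counting from either side, at most $2q\cdot bu\cdot\min\{j,J_c\}$ of the edges leaving $C$ have colour $c$. Therefore
\[
\sum_{J=1}^j|\{c:J_c\ge J\}|=\sum_c\min\{j,J_c\}\ge\frac{j\delta}{8bp}.
\]
As $\sum_JJ^{-2}<2$, there is $J=J(C)\in[1,j]$ such that at least $j\delta/(16bpJ^2)$ colours have $J_c\ge J$. Put $\beta=\delta/(16b)\le1/4$. A fresh set $R_i$ contains one of these colours with probability at least
\[
\frac{j\delta}{32bKJ^2}=\frac j{2K}\cdot\frac\beta{J^2}\ge\frac j{2K}\cdot\beta^J\ge\prod_{h=j}^{j+J-1}\frac{\beta h}{2K},
\]
where the last step uses $j+J<2K$.

Start with $C$ equal to the given cell, and expose $R_1,R_2,\dots$ in turn. If the exposed set contains a colour with $J_c\ge J(C)$, then add to $C$ exactly $J(C)$ cells reached by this colour. Otherwise declare failure. The process succeeds when $C$ has at least $K$ cells, which takes fewer than $K$ steps if no failure occurs. By downward induction on $j$, the probability of success from any state with $j$ cells is at least $\prod_{h=j}^{2K-1}\frac{\beta h}{2K}$. For $j=1$ this equals
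\[
\beta^{2K-1}\frac{(2K)!}{(2K)^{2K}}\ge(\beta/e)^{2K}.
\]
We have $K\le2w/q\le128\gamma(\log L)/b$ and $\log(e/\beta)\le23+6\log b\le23b$. So the probability of success is at least $L^{-5888\gamma}\ge L^{-0.06}$. On success, $C$ has at least $Kq\ge w$ vertices and lies in one $R$-component. This proves the claim.

The degree sum in the statement thus has expectation at least $\delta L^{-0.06}n^2$. The outcomes with $|R_1\cup\dots\cup R_K|>2s$ contribute at most $e^{-s/3}n^2$ to it. Since $\delta\ge10^{-5}(2\log L)^{-5}$ and $s\ge r^{0.05}$, we have $\delta L^{-0.06}-e^{-s/3}\ge L^{-0.1}$ for large $r$. So a suitable $R$ exists.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We will show that
\begin{equation}\label{eq:goal}
f(n,r,504s)\ge stw/64.
\end{equation}
To see that this suffices, put $\alpha=stw/(64n)$. By \eqref{eq:tw} we have $\alpha=\Omega(s^2\log r/r)$ and $\alpha n=\Omega(sL\log r)$. For large $r$ the latter exceeds $504s\log r+\log(6/\alpha)$, so Lemma~\ref{lem:sample} gives the proposition.

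The numerical hypothesis of Lemma~\ref{lem:galaxy} holds with $m=s$. Indeed, if $t\ge2$, then $t\le\log r\le\sqrt L$ gives $2tn/s\le L^3$, and $L^{300t}\le\sqrt r\le n$.

Fix an $r$-edge colouring of $K_n$. Call a galaxy \emph{monochromatic} if all its pairs are edges of the same colour. Take a maximal family of disjoint monochromatic galaxies, each with at most $t$ centres and exactly $tw$ leaves. If it has at least $sn$ members, then Lemma~\ref{lem:galaxy} with $\ell=tw$ and Observation~\ref{obs:join} give \eqref{eq:goal}.

Assume that it has fewer, and delete all the edges it uses. There are at most $sntw\le2\gamma n^2$ of them. For each colour $c$ we now build a set $D_c$, starting from the empty set. While some vertex has at least $w$ neighbours outside $D_c$ along undeleted edges of colour $c$, add $w$ of these neighbours to $D_c$. This stops after fewer than $t$ steps, since $t$ steps would produce a further galaxy. At that point at most $|D_c|(|D_c|+w)\le(tw)^2$ undeleted edges of colour $c$ meet $D_c$, and we delete these too. By \eqref{eq:tw}, this removes at most $4\gamma^2n^2$ edges over all colours. The graph $G$ that remains has at least $n^2/4$ edges, and all its monochromatic degrees are less than $w$.

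Let $R$ be given by Lemma~\ref{lem:grow}. Split each $R$-component of size at least $w$ into parts with sizes in $[w,2w)$. Form a set $Y$ by taking one vertex of largest $G$-degree from each part. Then there are at least $L^{-0.1}n^2/(2w)$ pairs $(v,y)$ with $y\in Y$ and $vy\in E(G)$.

Among these pairs, take a maximal family of disjoint monochromatic galaxies with exactly $t$ pairs each. The unused pairs of any one colour have fewer than $t$ distinct second coordinates, so there are fewer than $tw$ of them. If the family had fewer than $sn$ members, then \eqref{eq:tw} and $rw\le sn\log L$ would give
\[
\frac{L^{-0.1}n^2}2\le sntw+rtw^2\le\frac{1+\log L}{\sqrt L}\cdot n^2,
\]
which is false for large $r$.

So we may apply Lemma~\ref{lem:galaxy} with $\ell=t$. It yields $\mathcal J$ and $S$ with $|\mathcal J|+|S|\le500s$ such that the colours of $\mathcal J$ join at least $st/64$ vertices of $Y$ to $S$. Each of these vertices is connected in the colours of $R$ to the whole of its part, and the parts are disjoint. Observation~\ref{obs:join} now gives \eqref{eq:goal}.
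\end{proof}

We can now put the ranges together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from \eqref{eq:LMP}, \eqref{eq:ABCK} and $f(n,r,s)\le n$. For the lower bound we estimate $\varphi(r,s)$. Since $\varphi(r,s)\ge1/r$, we may assume that $r$ is large in terms of $\eps$. Put $s_0=504\floor{\sqrt r/\log r}$.

If $s\le r^{0.1}$, apply the second inequality of Theorem~\ref{thm:small} with $t=\floor{(s-\floor{\log\log r})/3}$, which is at least a positive constant, depending on $\eps$, times $s$. If $r^{0.1}<s\le s_0$, apply Proposition~\ref{prop:large} with $\floor{s/504}$ in place of $s$. In both cases $\varphi(r,s)=\Omega(s^2\log r/r)$. In particular, $\varphi(r,s_0)=\Omega(1/\log r)$.

If $s>s_0$, let $j=\floor{s/(s_0+1)}$, so that $j=\Omega(s\log r/\sqrt r)$. Repeated use of \eqref{eq:add} gives
\[
\varphi(r,s)\ge1-(1-\varphi(r,s_0))^j\ge1-e^{-\Omega(s/\sqrt r)}=\Omega\big(\min\{s/\sqrt r,1\}\big).\qedhere
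\]
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

Theorems~\ref{thm:main} and~\ref{thm:small}, Proposition~\ref{prop:k} and the bounds \eqref{eq:LMP} give the following answer to the question of Bollob\'as.

\begin{thm}
Fix $\eps>0$. Let $r$ be large, and let $n$ be large in terms of $r$ and $k$. Then
\[
f(n,r,s,k)=\begin{cases}
\Theta(2^s/r)\cdot n,&\text{for }1\le s\le\log\log r+O(1);\\
\Theta(s^2\log r/r)\cdot n,&\text{for }(1+\eps)\log\log r\le s\le\sqrt r/\log r;\\
\Theta(s/\sqrt r)\cdot n,&\text{for }\sqrt r/\log r\le s\le\sqrt r;\\
\Theta(n),&\text{for }\sqrt r\le s\le r.
\end{cases}
\]
\end{thm}

All the upper bounds here come from \cite{ABCK,LMP}, as do the lower bounds in the last line and in most of the first. The lower bounds in the two middle lines, and at the top of the first range, are the ones proved in this paper.

Alon, Buci\'c, Christoph and Krivelevich also studied the number $g(n,r,s)$ of vertices that can always be touched by the edges of $s$ colours. They showed that $g(n,r,s)=\Theta(\min\{s/\sqrt r,1\})\cdot n$ for large $n$, and asked where $f$ and $g$ begin to behave differently. As far as orders of magnitude are concerned, Theorem~\ref{thm:main} and \eqref{eq:ABCK} settle this: the two functions are within a constant factor of each other exactly when $s=\Omega(\sqrt r/\log r)$.

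The order of $f$ remains unknown only just above $\log\log r$. For $s=\floor{\log\log r}+j$ with $1\le j\le\log\log r$, the bounds above read
\[
\Omega(j^2)\le\frac{r\,\varphi(r,s)}{\log r}\le O\big(\min\{2^j,(\log\log r)^2\}\big).
\]

\begin{qn}
Is $\varphi(r,s)=\Theta\big(\min\{2^s,s^2\log r\}/r\big)$ throughout this window?
\end{qn}

We have not tried to optimise constants. The most natural range in which to look for an asymptotic formula seems to be the one where the second construction in \eqref{eq:LMP} takes over.

\begin{qn}
Is $\varphi(r,s)=(1+o_r(1))\,s/\sqrt{2r}$ whenever $\sqrt r/\log r\ll s\ll\sqrt r$?
\end{qn}

\end{document}
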